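\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Parallel Expander Decomposition by Load Balancing:\\ Short and Self-Contained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\phi$-expander decomposition splits a graph into clusters that induce $\phi$-expanders. It is near-optimal if only $\Ot(\phi m)$ of the $m$ edges join different clusters. Chen, Meierhans, Probst Gutenberg and Saranurak showed how to compute one with $\Ot(m/\phi^2)$ work and $\Ot(1/\phi^4)$ span.

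We give a short, self-contained proof of their theorem, which also lowers the span to $\Ot(1/\phi^2)$. Every flow computation is replaced by one classical load-balancing rule: a vertex hands a token to each neighbor whose stack is noticeably lower. The proof uses no push-relabel, ball growing, path decomposition or degree reduction, and it needs the cut-matching game only in its original form.
\end{abstract}

\section{Introduction}

Many fast graph algorithms begin by cutting their input into well-connected pieces. Call a graph $G=(V,E)$ a \emph{$\phi$-expander} if every cut $(S,V\setminus S)$ contains at least $\phi\cdot\min\{\deg_G(S),\deg_G(V\setminus S)\}$ edges, where $\deg_G(S)$ is the sum of the degrees in $S$. A partition of $V$ whose parts all induce $\phi$-expanders is a \emph{$\phi$-expander decomposition}, and its \emph{error} is the number of edges between different parts.

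Saranurak and Wang \cite{SW19} obtained the near-optimal error $\Ot(\phi m)$ in sequential time $\Ot(m/\phi)$.\footnote{The graph has $n$ vertices and $m$ edges, and $\Ot(\cdot)$ suppresses factors polylogarithmic in $n$. ``With high probability'' means that the failure probability can be made smaller than any fixed power of $1/n$.} The parallel and distributed algorithms of Chang and Saranurak \cite{CS19,CS20} have an error that is larger by a power of $1/\phi$. This gap was closed by Chen, Meierhans, Probst Gutenberg and Saranurak \cite{CMPS24}, who achieve error $\Ot(\phi m)$ with work $\Ot(m/\phi^2)$ and span $\Ot(1/\phi^4)$.

Their proof has many parts. It analyzes a parallel push-relabel algorithm, nests two schedules of growing sinks, and extracts cuts by ball growing. A second flow routine computes matchings, and its output must be decomposed into paths, which are then rerouted and filtered by length. Finally, the cut-matching analysis is imported from \cite{CS20}. That analysis has to be rechecked with an extra error term and lifted from bounded-degree graphs.

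\subsection{Our Contribution}

We prove the following theorem from scratch. The only outside tools are parallel sorting, prefix sums and Hoeffding's inequality.

\begin{theorem}[Parallel Expander Decomposition]\label{thm:main}
There is a randomized parallel algorithm that takes an $m$-edge graph $G$ and any $\phi\in(0,1)$, uses $\Ot(m/\phi^2)$ work and $\Ot(1/\phi^2)$ span, and outputs a partition of the vertices with $O(\phi m\log^6 n)$ edges between different parts. With high probability, every part induces a $\phi$-expander.
\end{theorem}

This implies the main theorem of \cite[Theorem 1.1]{CMPS24} and improves its span by a factor $1/\phi^2$. That paper also states a \textsc{Congest} version but proves only the parallel one, and we likewise treat only the parallel model. We have not tried to optimize constants or logarithmic factors.

\subsection{Our Techniques}

We keep the outline of \cite{SW19}. A cut-matching game either finds a balanced sparse cut or shows that the graph is close to an expander. In the second case, trimming extracts a large induced expander. The simplification lies in how these two steps are carried out.

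\paragraph{One Flow Routine.} Each vertex keeps a stack of tokens, and edges pass tokens from high stacks to low ones. This rule and its analysis through token heights come from work on load balancing \cite{AAMR93,GLM99}, and Awerbuch and Leighton \cite{AL93} used local balancing to compute flows. We need one fact about it: as long as no level set is a sparse cut, the total height of the tokens falls quickly. This is a counting argument, and it serves both the game and the trimming.

\paragraph{Playing the Game on Tokens.} We run the game of Khandekar, Rao and Vazirani \cite{KRV09} on $\Ot(m/\phi)$ tokens instead of on vertices or edges. To match red tokens to blue ones, we spread each color almost evenly and pair the tokens that end on the same vertex. The tokens trace out their own paths, so there is no flow to decompose. The few that are left over are paired arbitrarily, like the fake edges of \cite{CGL20}. Every matching is therefore perfect, and the original potential argument of \cite{KRV09} applies. We do not need the variant of \cite{RST14,SW19}, in which vertices drop out during the game.

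\paragraph{Trimming with a Conserved Quantity.} The leftover tokens are the input to trimming. Sequential algorithms have used the shortfall of the game in this way \cite{SP24,Vau26}; in particular, an inequality of the form \eqref{eq:cert} below appears in \cite{Vau26}. From \cite{CMPS24} we take the idea of trimming in logarithmically many phases, with a little more room at every vertex in each phase. Here a phase is one call to the balancing routine. A single conserved quantity then gives both the expansion of the remaining set and the bound on its boundary.

\subsection{Roadmap}

Section~\ref{sec:trim} states the balancing lemma and derives trimming from it. Section~\ref{sec:spread} proves that lemma. Section~\ref{sec:main} adds the recursion and the game to obtain Theorem~\ref{thm:main}. Appendix~\ref{sec:review} discusses other algorithms and is not used in the proof.

\section{Preliminaries}\label{sec:prelim}

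\paragraph{Graphs.} The input $G=(V,E)$ is undirected and unweighted, with $m\le n^{O(1)}$. Isolated vertices form parts of their own, so we assume there are none. We write $d(v)\ge1$ for the degree of $v$ \emph{in $G$}, even when working in a subgraph. For a function $f$ on vertices, let $f(S)=\sum_{v\in S}f(v)$. The number of edges between disjoint sets $S$ and $T$ is $e(S,T)$. A set $A$ is \emph{expanding} if
\[
e(S,A\setminus S)\ge\phi\, d(S)\qquad\text{for all $S\subseteq A$ with $d(S)\le d(A)/2$.}
\]
Degrees in $G[A]$ are at most those in $G$, so an expanding set induces a $\phi$-expander.

If $\phi<1/m$, every connected component is expanding. The components are found by $m<1/\phi$ rounds of propagating the smallest vertex label, which proves Theorem~\ref{thm:main} in this case. From now on, $\phi\ge 1/m$.

\paragraph{Tokens.} We view each edge as two opposite arcs. A \emph{configuration} on $U\subseteq V$ has $p(v)$ tokens at each $v\in U$ and a capacity $\kappa(u,v)\in\Z_{\ge0}\cup\{\infty\}$ on each arc of $G[U]$. An arc is \emph{open} if its capacity is positive. Tokens travel only along open arcs, and sending a token along $(u,v)$ transfers one unit of capacity from $(u,v)$ to $(v,u)$. The \emph{excess over $\alpha$} of a configuration is $\sum_{v\in U}\max\{p(v)-\alpha\, d(v),\,0\}$.

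\paragraph{Parameters.} Let $L=\lceil C\log_2 n\rceil$ for a large constant $C$, and fix the integers
\[
h=\lceil L/\phi\rceil,\qquad r=128L^2,\qquad c=2rh^2,\qquad k=48rh,\qquad a=4kL .
\]
The game will have $r$ rounds, start $2a\,d(v)$ tokens at each vertex $v$, and use each edge at most $c$ times. Tokens are balanced with tolerance $h$ in the game and with tolerance $k$ in trimming. Each of $h,k,a$ is $\Ot(1/\phi)$. Since $a=O(L^4m)$, we have $4am\le 2^L$ once $C$ is large enough.

\paragraph{Standard Tools.} Sorting and prefix sums on $N\le n^{O(1)}$ items take $\Ot(N)$ work and $\Ot(1)$ span. Hoeffding's inequality states that if $z\in\mathbb{R}^N$, $K>0$ and $g$ is uniform in $\{-1,1\}^N$, then $\Pr[\langle z,g\rangle^2>K\|z\|^2]\le 2\exp(-K/2)$. All norms are Euclidean.

\section{The Trimming Step}\label{sec:trim}

Trimming starts from a set $U$ together with a function $b$ that records where its expansion falls short.

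\begin{definition}[Certificate]
A function $b:U\to\Z_{\ge0}$ is a \emph{certificate} for $U$ if
\begin{equation}\label{eq:cert}
b(S)+c\cdot e(S,U\setminus S)\ \ge\ a\, d(S)\qquad\text{for all $S\subseteq U$ with $d(S)\le d(U)/2$.}
\end{equation}
\end{definition}

The goal of this section is to turn a small certificate into a large expanding set.

\begin{lemma}[Trimming]\label{lem:trim}
Let $b:U\to\Z_{\ge0}$ satisfy $b(U)\le k\,d(U)/4$. With $\Ot(d(U)/\phi^2)$ work and $\Ot(1/\phi^2)$ span, $\textsc{Trim}(U,b)$ finds a set $A\subseteq U$ such that
\begin{enumerate}
\item $d(U\setminus A)\le d(U)/2$,
\item $e(A,U\setminus A)\le a\,d(U)/h^2$, and
\item $A$ is expanding if $b$ is a certificate for $U$.
\end{enumerate}
\end{lemma}

\subsection{The Algorithm}

The following lemma, proved in Section~\ref{sec:spread}, describes our only flow routine. It flattens the stacks everywhere except on a set $R$ that few open arcs leave.

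\begin{lemma}[Spreading]\label{lem:spread}
Let $\alpha\ge0$ and $\eta\ge1$ be integers, and consider a configuration on $U$ with token counts $p$ and excess $X$ over $\alpha$. Then $\textsc{Spread}(U,\alpha,\eta)$ moves tokens for fewer than $\eta^2$ steps, with at most one token per edge in each step, and returns a set $R\subseteq U$. In the final configuration, whose token counts we call $p'$:
\begin{enumerate}[label=(\roman*)]
\item $d(R)\le X/\eta$, and at most $4X/\eta^2$ open arcs lead from $R$ to $U\setminus R$;\label{it:cut}
\item $p'(v)\ge(\alpha+\eta)\,d(v)$ for $v\in R$, and $p'(v)\le(\alpha+2\eta)\,d(v)$ for $v\in U\setminus R$;\label{it:flat}
\item $p'(v)\le\max\{p(v),(\alpha+2\eta)\,d(v)\}$ for all $v\in U$.\label{it:max}
\end{enumerate}
The work is $\Ot(\eta^2 d(U))$ and the span is $\Ot(\eta^2)$.
\end{lemma}

Algorithm~\ref{alg:trim} maintains one configuration on a shrinking set $A$. Each phase spreads the tokens, removes $R$, and turns the capacity that remains on the arcs out of $R$ into new tokens.

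\medskip
\begin{algorithm}[H]
\caption{$\textsc{Trim}(U,b)$}\label{alg:trim}
\DontPrintSemicolon
$A\gets U$. Put $b(v)$ tokens on each $v\in U$, and give every arc of $G[U]$ capacity $c$.\;
\For{$i=0,\dots,L-1$}{
  $R\gets\textsc{Spread}(A,2ki,k)$\;
  For every arc $(u,v)$ from $R$ to $A\setminus R$, create $\kappa(u,v)$ new tokens at $v$.\;
  $A\gets A\setminus R$, and restrict the configuration to $A$.\;
}
\Return $A$\;
\end{algorithm}

\subsection{Correctness}

The capacities of two opposite arcs always sum to $2c$, so no capacity ever exceeds $2c$. We first show that the excess dies out.

\begin{claim}\label{clm:halve}
At the end, $d(U\setminus A)\le d(U)/2$, and every $v\in A$ holds at most $a\,d(v)/2$ tokens.
\end{claim}
\begin{proof}
Let $X_i$ be the excess over $2ki$ after $i$ phases, so $X_0=b(U)\le k\,d(U)/4<2^L$. By Lemma~\ref{lem:spread}\ref{it:flat}, the call in phase $i$ leaves no excess over $2k(i+1)$ outside $R$. Hence $X_{i+1}$ is at most the number of new tokens. By \ref{it:cut} and $k^2\ge16c$,
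\[
X_{i+1}\le 2c\cdot 4X_i/k^2\le X_i/2 .
\]
The integer $X_L$ is therefore $0$, which is the second statement because $2kL=a/2$. By \ref{it:cut} again, $d(U\setminus A)\le\sum_i X_i/k\le 2X_0/k\le d(U)/2$.
\end{proof}

\begin{claim}\label{clm:conserve}
Every subset $S$ of the returned set $A$ satisfies
\[
b(S)+c\cdot e(S,U\setminus S)\ \le\ a\,d(S)/2+2c\cdot e(S,A\setminus S).
\]
\end{claim}
\begin{proof}
Consider the number of tokens on $S$ plus the total capacity of the arcs entering $S$ in the current configuration. This sum is conserved. A token that enters $S$ uses up one unit of entering capacity, and a token that leaves $S$ adds one. When $R$ is removed, the capacity of the arcs from $R$ to $S$ is replaced by the same number of tokens on $S$. Initially the sum equals the left side. At the end it is at most the right side, by Claim~\ref{clm:halve}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trim}}

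Item 1 is part of Claim~\ref{clm:halve}. Claim~\ref{clm:conserve} with $S=A$ gives $e(A,U\setminus A)\le a\,d(A)/(2c)$, which implies item 2. For item 3, let $S\subseteq A$ have $d(S)\le d(A)/2$. Combining \eqref{eq:cert} with Claim~\ref{clm:conserve} yields
\[
e(S,A\setminus S)\ \ge\ \frac{a}{4c}\,d(S)\ =\ \frac{24L}{h}\,d(S)\ \ge\ \phi\, d(S).
\]
Only token counts and capacities need to be stored, and the cost is dominated by $L$ calls to \textsc{Spread} with $\eta=k=\Ot(1/\phi)$.\qed

\section{Parallel Token Spreading}\label{sec:spread}

We now prove Lemma~\ref{lem:spread}.

\paragraph{Algorithm Description.} The tokens at a vertex $v$ form a stack. The $i$-th token from the bottom has \emph{height}
\[
H_v(i)=\min\bigl\{2\eta,\ \max\{0,\ \lfloor i/d(v)\rfloor-\alpha\}\bigr\}.
\]
The function $H_v$ is nondecreasing, and it changes by at most $1$ when $i$ changes by at most $d(v)$. If $v$ currently holds $q$ tokens, its \emph{level} is $\ell(v)=H_v(q)$. Let $R_j=\{v\in U:\ell(v)\ge j\}$. In each step of Algorithm~\ref{alg:spread}, all departing tokens are first taken from the tops of their stacks and then put on top of their new stacks, in any order. A sender $u$ has positive level and hence at least $d(u)$ tokens, so it can serve all of its arcs.

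\medskip
\begin{algorithm}[H]
\caption{$\textsc{Spread}(U,\alpha,\eta)$}\label{alg:spread}
\DontPrintSemicolon
$X\gets$ the excess over $\alpha$ of the initial configuration\;
\While{for every $j\in\{\eta+1,\dots,2\eta\}$, more than $4X/\eta^2$ open arcs leave $R_j$}{
  Simultaneously send one token along every open arc $(u,v)$ with $\ell(u)\ge\ell(v)+2$.\;
}
\Return a set $R_j$, $\eta<j\le2\eta$, that at most $4X/\eta^2$ open arcs leave\;
\end{algorithm}

\paragraph{Analysis.} Everything follows from the fact that tokens only move down.

\begin{claim}\label{clm:height}
A token sent along $(u,v)$ loses at least $\ell(u)-\ell(v)-2\ge0$ in height, where levels are taken before the step. Moreover, $d(R_{\eta+1})\le X/\eta$ at all times.
\end{claim}
\begin{proof}
The token was among the top $d(u)$ tokens at $u$, so its height was at least $\ell(u)-1$. It lands at most $d(v)$ positions above the old top of $v$, so its new height is at most $\ell(v)+1$. Tokens that are not sent keep their positions, so no height ever increases.

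At most $X$ tokens have positive height at the start, and thus at all times. A vertex $v\in R_{\eta+1}$ holds at least $(\alpha+\eta+1)\,d(v)$ tokens, of which at least $\eta\,d(v)$ have positive height. Hence $\eta\, d(R_{\eta+1})\le X$.
\end{proof}

\begin{claim}\label{clm:steps}
The algorithm performs fewer than $\eta^2$ steps.
\end{claim}
\begin{proof}
Just before a step, count the pairs consisting of an index $j\in\{\eta+1,\dots,2\eta\}$ and an open arc leaving $R_j$. By the loop condition, there are more than $4X/\eta$ pairs. Only arcs with their tail in $R_{\eta+1}$ occur, and there are at most $X/\eta$ such arcs. An arc $(u,v)$ that occurs does so at most $\ell(u)-\ell(v)$ times. By Claim~\ref{clm:height}, this is at most $2$ plus the height lost along the arc in this step. So the step lowers the total height of the tokens by more than $4X/\eta-2X/\eta=2X/\eta$. In $\eta^2$ steps the loss would exceed $2\eta X$, but the initial total height is at most $2\eta X$.
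\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
The sending rule applies to at most one direction of each edge, and Claim~\ref{clm:steps} bounds the number of steps. Item \ref{it:cut} follows from the stopping rule and Claim~\ref{clm:height}, as $R\subseteq R_{\eta+1}$. Item \ref{it:flat} holds because levels are above $\eta$ in $R$ and below $2\eta$ outside $R$. A vertex $v$ receives tokens only if its level is at most $2\eta-2$. It then has fewer than $(\alpha+2\eta-1)\,d(v)$ tokens and gains at most $d(v)$, which gives \ref{it:max}.

An open arc $(u,v)$ leaves $R_j$ exactly when $\ell(v)<j\le\ell(u)$. The loop condition can thus be tested by sorting the endpoints of these intervals and taking prefix sums. Prefix sums over the arcs at each vertex also give the old and new stack positions of the moving tokens. Each test and each step takes $\Ot(d(U))$ work and $\Ot(1)$ span, whether the stacks are stored as counters or as arrays of named tokens.
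\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Recursing on Balanced Cuts}

The last ingredient finds a balanced sparse cut or a small certificate. It is proved in Section~\ref{sec:game}.

\begin{lemma}[Cut or Certificate]\label{lem:game}
Let $\emptyset\ne U\subseteq V$. With $\Ot(d(U)/\phi^2)$ work and $\Ot(1/\phi^2)$ span, $\textsc{CutMatch}(U)$ returns either
\begin{enumerate}
\item a set $R\subseteq U$ with $\max\{d(R),d(U\setminus R)\}\le\frac{a}{a+h}\,d(U)$ and $e(R,U\setminus R)\le 4a\,d(U)/h^2$, or
\item a function $b:U\to\Z_{\ge0}$ with $b(U)\le k\,d(U)/4$.
\end{enumerate}
The probability that it returns a function that is not a certificate for $U$ is at most $2^{-L}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from $U=V$, we process a nonempty set $U$ by running $\textsc{CutMatch}(U)$. If it returns a set $R$, we recurse on $R$ and $U\setminus R$ in parallel. If it returns a function $b$, we output the part $A=\textsc{Trim}(U,b)$ and recurse on $U\setminus A$, unless that set is empty.

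By Lemmas~\ref{lem:trim} and~\ref{lem:game}, every set $U'$ on which we recurse has $d(U')\le\frac{a}{a+h}\,d(U)$. Since $a/h=O(L^3)$, the recursion has depth $O(L^3\log m)=O(L^4)$. The sets at each depth are disjoint, which gives the bounds on work and span. Processing $U$ cuts at most $4a\,d(U)/h^2=O(\phi L^2 d(U))$ edges, so the error is $O(\phi m L^6)$.

The processed sets are distinct and any two are nested or disjoint, so there are fewer than $2n$ of them. Each call uses fresh randomness. With probability at least $1-2n\cdot2^{-L}\ge1-2n^{1-C}$, every returned function is a certificate, and then every part is expanding by Lemma~\ref{lem:trim}.
\end{proof}

\subsection{The Cut-Matching Game on Tokens}\label{sec:game}

Write $D=d(U)$. We create $N=2aD\le 2^L$ named tokens and make each $v\in U$ the \emph{home} of $2a\,d(v)$ of them. Algorithm~\ref{alg:game} builds perfect matchings $M_1,\dots,M_r$ on the tokens. For a vector with one entry per token, let $W_t$ be the linear map that replaces the two entries of each pair in $M_t$ by their average. Put $P_t=W_t\cdots W_1$ and $P_0=I$. These matrices are doubly stochastic and are never formed explicitly.

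\medskip
\begin{algorithm}[H]
\caption{$\textsc{CutMatch}(U)$}\label{alg:game}
\DontPrintSemicolon
$b\gets0$\;
\For{$t=1,\dots,r$}{
  Draw $g\in\{-1,1\}^N$ uniformly. Sort the tokens by their entries in $P_{t-1}g$, and color the upper half red and the lower half blue.\;
  \For{each of the two colors separately}{
    Put the tokens of this color on their homes, and make all capacities infinite.\;
    $R\gets\textsc{Spread}(U,a,h)$\;
    \lIf{$d(R)\ge\frac{h}{a+h}D$}{\Return $R$}
  }
  At each vertex $v$, form as many red--blue pairs as possible among the tokens that ended at $v$, and add the number of tokens left over to $b(v)$.\;
  Complete these pairs arbitrarily to a perfect red--blue matching $M_t$.\;
}
\Return $b$\;
\end{algorithm}
\medskip

We first check the guarantees that do not depend on the random choices.

\begin{claim}\label{clm:output}
The output satisfies item 1 or item 2 of Lemma~\ref{lem:game}.
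\end{claim}
\begin{proof}
Each call to \textsc{Spread} has exactly $aD$ tokens, and all arcs are always open. Items \ref{it:cut} and \ref{it:flat} of Lemma~\ref{lem:spread} therefore give $e(R,U\setminus R)\le4aD/h^2$ and $(a+h)\,d(R)\le aD$. If $R$ is returned, then also $d(U\setminus R)\le\frac{a}{a+h}D$, and item 1 holds.

If $R$ is not returned, then $a\,d(R)\le hD$. The difference $p'(v)-a\,d(v)$ is at most $2h\,d(v)$ outside $R$ by \ref{it:flat}. It is at most $a\,d(v)$ in $R$ by \ref{it:max}, since $p(v)\le 2a\,d(v)$ and $2h\le a$. So the positive differences sum to at most $3hD$. All differences together sum to zero, and hence $\sum_{v}|p'(v)-a\,d(v)|\le6hD$. In a completed round this holds for both colors, so at most $12hD$ tokens are left over, by the triangle inequality. After $r$ rounds, $b(U)\le12rhD=kD/4$.
\end{proof}

The next claim is the potential argument of \cite{KRV09}, included for completeness. Let $\Psi_t=\sum_{i,j}(P_t(i,j)-1/N)^2$. If the algorithm returns early, we define the remaining $\Psi_t$ by continuing the game with arbitrary perfect red--blue matchings.

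\begin{claim}\label{clm:mix}
With probability at least $1-2^{-L}$, we have $\Psi_r\le1/(16N)$.
\end{claim}
\begin{proof}
Condition on the rounds before $t$. Let $z_i$ be row $i$ of $P_{t-1}$ with $1/N$ subtracted from each entry, so that $\sum_i z_i=0$ and $\sum_i\|z_i\|^2=\Psi_{t-1}$. Put $x_i=\langle z_i,g\rangle$. Then $\sum_i x_i=0$ and $\E\|x\|^2=\Psi_{t-1}$, and $\|x\|^2\le N\Psi_{t-1}$ by Cauchy--Schwarz. The vectors $x$ and $P_{t-1}g$ differ by a constant vector, so some number $\mu$ satisfies $x_i\ge\mu\ge x_j$ for all red $i$ and blue $j$. Therefore
\[
\sum_{\{i,j\}\in M_t}(x_i-x_j)^2\ \ge\ \sum_i(x_i-\mu)^2\ \ge\ \|x\|^2 .
\]
Multiplying by $W_t$ averages matched rows, so the parallelogram law gives
\[
\Psi_{t-1}-\Psi_t=\frac12\sum_{\{i,j\}\in M_t}\|z_i-z_j\|^2\ \ge\ 0 .
\]
By Hoeffding's inequality, $(x_i-x_j)^2\le8L\|z_i-z_j\|^2$ holds for all $i,j$ at once, except with probability $N^2\exp(-4L)\le1/(2N)$. When it holds, the two displays give $\|x\|^2\le16L(\Psi_{t-1}-\Psi_t)$. Hence
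\[
\Psi_{t-1}=\E\|x\|^2\ \le\ 16L\cdot\E[\Psi_{t-1}-\Psi_t]+\frac1{2N}\cdot N\Psi_{t-1},
\]
that is, $\E[\Psi_t]\le(1-\frac1{32L})\Psi_{t-1}$. As $\Psi_0\le N$ and $r=128L^2$, the unconditional expectation of $\Psi_r$ is at most $N\exp(-4L)$. By Markov's inequality, the claim fails with probability at most $16N^2\exp(-4L)\le2^{-L}$.
\end{proof}

\begin{claim}\label{clm:cert}
If the algorithm returns $b$ and $\Psi_r\le1/(16N)$, then $b$ is a certificate for $U$.
\end{claim}
\begin{proof}
Let $S\subseteq U$ have $d(S)\le D/2$. Let $T$ be the set of tokens with home in $S$, so $|T|=2a\,d(S)\le N/2$, and let $\one_T$ be its indicator vector. Call a pair \emph{split} if exactly one of its tokens is in $T$. By Cauchy--Schwarz, each entry of $P_r\one_T$ is at most $|T|/N+\sqrt{N\Psi_r}\le3/4$. So as $t$ goes from $0$ to $r$, the sum $\langle\one_T,P_t\one_T\rangle$ drops by at least $|T|/4$. All entries of $P_t\one_T$ lie in $[0,1]$. Averaging a split pair thus changes the sum by at most $1/2$, and other pairs do not change it. Hence $M_1,\dots,M_r$ contain at least $|T|/2=a\,d(S)$ split pairs, counted with multiplicity.

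Each edge carries at most $2rh^2=c$ tokens during the whole game. So for at most $c\cdot e(S,U\setminus S)$ split pairs, one of the two tokens crossed the cut $(S,U\setminus S)$ in the round in which the pair was formed. The tokens of any other split pair ended that round on opposite sides of the cut. Both were therefore left over, and the one in $S$ added $1$ to $b(S)$. This proves \eqref{eq:cert}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Claims~\ref{clm:output}, \ref{clm:mix} and~\ref{clm:cert} give everything except the cost. By Lemma~\ref{lem:spread}\ref{it:max}, the stack of either color at $v$ fits in an array of length $2a\,d(v)$. We compute $P_{t-1}g$ exactly by $t-1$ parallel averaging passes on numbers of $O(r)$ bits. Coloring, placing and pairing the tokens is done by sorting and prefix sums. Over all rounds, this takes $\Ot(N)=\Ot(D/\phi)$ work and $\Ot(1)$ span. The at most $2r$ calls to \textsc{Spread} take $\Ot(h^2D)=\Ot(D/\phi^2)$ work and $\Ot(1/\phi^2)$ span.
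\end{proof}

\begin{thebibliography}{AAMR93}
\small

\bibitem[AAMR93]{AAMR93}
W.~Aiello, B.~Awerbuch, B.~Maggs, and S.~Rao.
Approximate load balancing on dynamic and asynchronous networks. In \emph{STOC}, 1993.

\bibitem[ADK23]{ADK23}
D.~Agassy, D.~Dorfman, and H.~Kaplan.
Expander decomposition with fewer inter-cluster edges using a spectral cut player. In \emph{ICALP}, 2023. arXiv:2205.10301.

\bibitem[AKL+24]{AKL24}
A.~Agarwal, S.~Khanna, H.~Li, P.~Patil, C.~Wang, N.~White, and P.~Zhong.
Parallel approximate maximum flows in near-linear work and polylogarithmic depth. In \emph{SODA}, 2024.

\bibitem[AL93]{AL93}
B.~Awerbuch and T.~Leighton.
A simple local-control approximation algorithm for multicommodity flow. In \emph{FOCS}, 1993.

\bibitem[CGL+20]{CGL20}
J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and T.~Saranurak.
A deterministic algorithm for balanced cut with applications to dynamic connectivity, flows, and beyond. In \emph{FOCS}, 2020. arXiv:1910.08025.

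\bibitem[CMPS24]{CMPS24}
D.~Chen, S.~Meierhans, M.~Probst Gutenberg, and T.~Saranurak.
Parallel and distributed expander decomposition: Simple, fast, and near-optimal. arXiv:2410.13451, 2024.

\bibitem[CS19]{CS19}
Y.-J.~Chang and T.~Saranurak.
Improved distributed expander decomposition and nearly optimal triangle enumeration. In \emph{PODC}, 2019. arXiv:1904.08037.

\bibitem[CS20]{CS20}
Y.-J.~Chang and T.~Saranurak.
Deterministic distributed expander decomposition and routing with applications in distributed derandomization. In \emph{FOCS}, 2020. arXiv:2007.14898.

\bibitem[FLL25]{FLL25}
H.~Fleischmann, G.~Z.~Li, and J.~Li.
Improved directed expander decompositions. arXiv:2507.09729, 2025.

\bibitem[GLM+99]{GLM99}
B.~Ghosh, F.~T.~Leighton, B.~M.~Maggs, S.~Muthukrishnan, C.~G.~Plaxton, R.~Rajaraman, A.~W.~Richa, R.~E.~Tarjan, and D.~Zuckerman.
Tight analyses of two local load balancing algorithms. \emph{SIAM J. Comput.}, 29(1):29--64, 1999.

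\bibitem[HMR25]{HMR25}
M.~Henzinger, R.~M\"unk, and H.~R\"acke.
An improved quality hierarchical congestion approximator in near-linear time. arXiv:2511.03716, 2025.

\bibitem[KRV09]{KRV09}
R.~Khandekar, S.~Rao, and U.~Vazirani.
Graph partitioning using single commodity flows. \emph{J. ACM}, 56(4), 2009.

\bibitem[LL24]{LL24}
J.~Li and O.~Li.
A simple and fast algorithm for fair cuts. arXiv:2411.19098, 2024.

\bibitem[LNPS23]{LNPS23}
J.~Li, D.~Nanongkai, D.~Panigrahi, and T.~Saranurak.
Near-linear time approximations for cut problems via fair cuts. In \emph{SODA}, 2023. arXiv:2203.00751.

\bibitem[RST14]{RST14}
H.~R\"acke, C.~Shah, and H.~T\"aubig.
Computing cut-based hierarchical decompositions in almost linear time. In \emph{SODA}, 2014.

\bibitem[SP24]{SP24}
A.~L.~Sulser and M.~Probst Gutenberg.
Near-optimal algorithm for directed expander decompositions. arXiv:2403.04542, 2024.

\bibitem[SW19]{SW19}
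T.~Saranurak and D.~Wang.
Expander decomposition and pruning: Faster, stronger, and simpler. In \emph{SODA}, 2019. arXiv:1812.08958.

\bibitem[Vau26]{Vau26}
T.~Vaughn.
Cut-matching with attenuation: Faster expander decompositions and approximate max flow. arXiv:2611.36753, 2026.

\end{thebibliography}

\appendix
\section{Review of Related Algorithms}\label{sec:review}

\paragraph{Sequential Algorithms.} The error of \cite{SW19} is $O(\phi m\log^3n)$. Agassy, Dorfman and Kaplan \cite{ADK23} lowered it to $O(\phi m\log^2n)$ with a spectral cut player, and Vaughn \cite{Vau26} reached the same bound faster with a cut player that discards walk mass. These errors are smaller than ours by logarithmic factors, at the price of longer analyses. Directed graphs are treated in \cite{SP24,FLL25,Vau26}.

\paragraph{Algorithms Based on Approximate Maximum Flow.} Li, Nanongkai, Panigrahi and Saranurak \cite{LNPS23} observed that trimming is a fair cut problem, and used this to remove the dependence on $\phi$ from the sequential running time. The fair cut algorithm of Li and Li \cite{LL24} shrinks the residual capacity of a cut geometrically, much as the excess shrinks in \cite{CMPS24} and in Claim~\ref{clm:halve}. These algorithms rest on congestion approximators, which can be built with near-linear work and polylogarithmic span \cite{AKL24,HMR25}. That machinery offers a route to a better dependence on $\phi$, so we do not claim that the bounds of Theorem~\ref{thm:main} are the best obtainable. It is a much longer route, since those constructions are themselves built on cut-matching games and approximate flow solvers.

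\end{document}
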